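# Random polytopes with vertices on the boundary of an arbitrary convex body

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böröczky, Fodor and Hug determined the asymptotics of the expected intrinsic volumes of the convex hull of random boundary points of a convex body in which a ball rolls freely. We determine the corresponding limits for the volume and the mean width of every convex body. In particular, in dimension $d\ge3$ the volume formula holds with no regularity assumption. For the other intrinsic volumes we replace the rolling ball by an $L^{(d-1)/(d-2)}$ condition on one curvature measure, and we show that this exponent is optimal. We also find the worst-case rate of approximation for each intrinsic volume.

## 1. Introduction

Let $K\subset\mathbb R^d$, $d\ge2$, be a compact convex set with interior points. Throughout, $m=d-1$. Let $\sigma$ be the surface measure on $\partial K$, and let $\mu=\varrho\,\sigma$ be a probability measure. Let $K_n$ be the convex hull of $n$ independent points with law $\mu$.

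By Aleksandrov's theorem, $\partial K$ has a second-order expansion at $\sigma$-almost every point. At these *normal* points, $H_i$ denotes the normalized $i$th elementary symmetric function of the principal curvatures, with $H_0=1$. For $1\le j\le d$ put
$$
\Delta_j(n)=V_j(K)-\mathbb E V_j(K_n),\qquad 
I_j=\int_{\partial K}\varrho^{-2/m}H_m^{1/m}H_{d-j}\,d\sigma\in[0,\infty].
$$

### Previous results

For continuous positive $\varrho$, Reitzner [9] proved that
$$
\lim_{n\to\infty}n^{2/m}\Delta_j(n)=c^{(j,d)}I_j \tag{1}
$$
when $\partial K$ is $C^2$ with positive curvature. The constant $c^{(j,d)}>0$ depends only on $j$ and $d$. Schütt and Werner [15] proved the case $j=d$ when a ball rolls freely in $K$ and $K$ rolls freely in a ball. They also computed $c^{(d,d)}$; in particular $c^{(2,2)}=1/2$.

To my knowledge, the most general result so far is that of Böröczky, Fodor and Hug [2]: formula (1) holds for all $j$ if a ball rolls freely in $K$, that is, if $\partial K$ is $C^{1,1}$. They also proved the sharp general bound $\Delta_1(n)=O(n^{-1/m})$.

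For simple polytopes and uniform density, Reitzner, Schütt and Werner [11] showed that $\Delta_d(n)\sim c_Kn^{-d/m}$. Laws of large numbers are known for smooth, positively curved bodies [10, 16]. For points chosen *inside* $K$, Schütt [14] proved the analogous volume formula for every convex body. See [8] for a survey.

### New results

Let $C_0,\dots,C_m$ be the curvature measures of $K$, normalized as in [12], so that $C_{j-1}=H_{d-j}\sigma$ for smooth bodies. If a ball rolls freely in $K$, all of them are absolutely continuous with bounded densities.

Call a probability density $\varrho$ *admissible* if it is Borel measurable and $\varrho\ge\varrho_0$ for some constant $\varrho_0>0$. It need not be continuous or bounded.

**Theorem 1.** *Let $\varrho$ be admissible, and assume one of the following:*

- *(a) $j=d\ge3$, and $K$ is an arbitrary convex body;*
- *(b) $2\le j\le d-1$, $C_{j-1}\ll\sigma$, and $H_{d-j}\in L^{(d-1)/(d-2)}(\sigma)$;*
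- *(c) $j=1$, $C_0\ll\sigma$, and $H_{d-1}\in L^{d/(d-1)}(\sigma)$.*

*Then $I_j<\infty$ and (1) holds. More strongly,*
$$
\mathbb E\left|\,n^{2/m}\big(V_j(K)-V_j(K_n)\big)-c^{(j,d)}I_j\right|\longrightarrow0 .
$$
*For every $K$, every $j$ and every admissible $\varrho$,*
$$
\liminf_{n\to\infty} n^{2/m}\Delta_j(n)\ge c^{(j,d)}I_j. \tag{2}
$$

For the surface area in $\mathbb R^3$, condition (b) says that the mean curvature measure has a square integrable density. For $j\ge3$ it allows conical vertices.

The next two theorems complete the picture for mean width and volume.

**Theorem 2.** *For every convex body $K$ and every bounded admissible $\varrho$,*
$$
\lim_{n\to\infty}n^{2/m}\Delta_1(n)=
\begin{cases}c^{(1,d)}I_1,&\text{if } C_0\ll\sigma,\\ \infty,&\text{otherwise.}\end{cases}
$$
*Thus condition (c) is necessary and sufficient for $\Delta_1(n)=O(n^{-2/m})$.*

**Theorem 3.** *Let $d=2$, let $K$ be arbitrary, and let $\varrho$ be continuous and positive. Let $\theta_x=C_0(\{x\})$ be the exterior angle at $x\in\partial K$. Then*
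$$
\lim_{n\to\infty}n^2\Delta_2(n)=\frac12\int\varrho^{-2}\,dC_0-\frac12\sum_{x\in\partial K}\frac{\theta_x-\sin\theta_x}{\varrho(x)^2}.
$$
*In particular, (1) holds for $j=d=2$ if and only if $C_0\ll\sigma$.*

Theorems 1 and 3 together contain the main theorem of [2]. Without regularity, the slowest possible rate is as follows. The case $j=1$ is the bound from [2].

**Theorem 4.** *For every convex body, every admissible $\varrho$ and $1\le j\le d$,*
$$
\Delta_j(n)=O\big(n^{-2/(2d-j-1)}\big).
$$
*For each $d$ and $j$, this order is attained by some body with the uniform density.*

We do not claim that (b) is necessary for an individual body. Its exponent, however, cannot be lowered, even if one also assumes $I_j<\infty$.

**Theorem 5.** *Let $2\le j\le d-1$ and $1<p<(d-1)/(d-2)$. There is a convex body with $C_{j-1}\ll\sigma$ and $H_{d-j}\in L^p(\sigma)$ such that, for the uniform density,*
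$$
I_j<\infty\qquad\text{but}\qquad\limsup_{n\to\infty} n^{2/m}\Delta_j(n)=\infty .
$$

### Method

The rolling ball is used in [2] to obtain a pointwise bound for dominated convergence. We replace that bound by an $L^m$ estimate valid for every convex body (Proposition 7). It comes from combining the cone comparison behind Aleksandrov's maximum principle (see [5]) with double counting.

Comparing a random polytope with a floating body is an idea of Bárány and Larman [1]. The appropriate body here is the surface body of [15]. The radial decomposition of projections and the identification of the constant on the ball follow [2]. The parabolic Poisson rescaling is in the spirit of [3].

## 2. Preliminaries

Let $B$ be the closed unit ball and $\kappa_i$ the volume of the $i$-dimensional unit ball. Translate so that $rB\subset K\subset RB$. The density is always admissible. Positive constants $c,C$ may depend on $K$, $\varrho$ and fixed exponents. For a set $A$, we write $|A|$ for its Euclidean or spherical Lebesgue measure in the appropriate dimension, and $A|L$ for its orthogonal projection onto $L$. We regard $\sigma,\mu,C_i$ as measures on $\mathbb R^d$.

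Radial projection from $\partial K$ to $S^m$ is bi-Lipschitz, so
$$
\sigma(x+\varepsilon B)\ge c\varepsilon^m\qquad(x\in\partial K,\ 0<\varepsilon\le R). \tag{3}
$$
A closed halfspace meeting $\frac r2B$ contains a ball of radius $r/2$ centred on $\partial K$. Hence there is $s_0>0$ such that all these halfspaces have $\mu$-measure greater than $s_0$. By monotonicity of surface area,
$$
\sigma(A)\le\mathcal H^m(\partial A)\qquad\text{for every convex body }A. \tag{4}
$$

We use the following published facts.

**(F1)** The absolutely continuous part of $C_{j-1}$ with respect to $\sigma$ is $H_{d-j}\sigma$ [7].

**(F2)** The curvature measures depend weakly continuously on $K$, and $C_m=\sigma$. For almost every $u\in S^m$ there is a unique support point $x_K(u)$ with outer normal $u$. The measure $C_0$ is the image of spherical Lebesgue measure under $x_K$ [12, Chapter 4].

**(F3)** Let $\nu_j$ be the invariant probability measure on $j$-dimensional linear subspaces. For compact $A\subset\partial K$,
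$$
\frac{d\kappa_d}{j\kappa_j}\int\mathcal H^{j-1}\big(\partial(K|L)\cap(A|L)\big)\,\nu_j(dL)=C_{j-1}(A),
$$
where the boundary is taken in $L$. This is the projection formula for curvature measures [13, Section 6.2]. It is trivial for $j=d$.

**(F4)** Let $\alpha(z)$ be the infimum of $\mu(W)$ over closed halfspaces $W$ containing $z$. Hayakawa, Lyons and Oberhauser [6] proved, for any probability measure $\mu$ on $\mathbb R^d$, that $\mathbb P(z\notin K_N)<2^{-d}$ whenever $N\ge3d/\alpha(z)$.

Splitting the sample into independent blocks of size $\lceil3d/\alpha(z)\rceil$, we obtain from (F4)
$$
\mathbb P(z\notin K_n)\le2e^{-cn\alpha(z)}. \tag{5}
$$

### An integral representation

Fix $j$. Equip $\Omega=\{(L,y):\dim L=j,\ y\in\partial(K|L)\}$ with the finite measure
$$
d\omega=\frac{d\kappa_d}{j\kappa_j}\,\mathcal H^{j-1}(dy)\,\nu_j(dL).
$$
By additivity in (F3), for disjoint compact $A,A'\subset\partial K$ the pairs with $y\in(A|L)\cap(A'|L)$ form an $\omega$-null set. Applying this to a countable base shows that, for almost every $(L,y)$, the point $y$ has a unique preimage $x(L,y)\in\partial K$. By (F3), the image of $\omega$ under this map is $C_{j-1}$.

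Let $u$ be the outer unit normal of $K|L$ at $y$, which is unique almost everywhere, and put $h_0=\langle y,u\rangle\in[r,R]$. For $a>0$ define
$$
X_n(L,y,a)=(1-t)^{j-1}\,\mathbf 1\{t<1,\ (1-t)y\notin K_n|L\},\qquad t=\frac{a\,n^{-2/m}}{h_0}.
$$
Kubota's formula and radial integration in $K|L$ give
$$
n^{2/m}\big(V_j(K)-V_j(K_n)\big)=\gamma_j\int_\Omega\int_0^\infty X_n\,da\,d\omega,
\qquad \gamma_j=\frac1{\kappa_{d-j}}\binom{d-1}{j-1}. \tag{6}
$$
For $x\in\partial K$ put
$$
D_n(x)=n^{2/m}\int_0^1\mathbb P\big((1-t)x\notin K_n\big)\,dt .
$$
A point whose projection is outside $K_n|L$ is outside $K_n$. Therefore
$$
\int_0^\infty\mathbb EX_n(L,y,a)\,da\le R\,D_n(x(L,y)). \tag{7}
$$

## 3. The main estimate

For $x\in\partial K$ and $u\in S^m$, let $W(x,u)=\{z:\langle z-x,u\rangle\ge0\}$.

**Lemma 6.** *Let $x\in\partial K$ and $0<t<1$. Let $W$ be a closed halfspace with $(1-t)x\in W$ and $\mu(W)\le s\le s_0$. Then there is an open set $U\subset S^m$ such that*
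$$
|U|\ge c\,t^m/s\qquad\text{and}\qquad K\cap W(x,u)\subset W\quad\text{for all }u\in U.
$$

*Proof.* Write $W=\{z:\langle z,v\rangle\ge b\}$ with $|v|=1$. By the choice of $s_0$, we have $b>r/2$. Put $\lambda=b/\langle x,v\rangle\in(0,1-t]$. The set
$$
S=(K\cap\partial W)-\lambda x\subset v^\perp
$$
is an $m$-dimensional convex body with $0$ in its relative interior. The orthogonal projection of $\partial K\cap W$ onto $\partial W$ covers $K\cap\partial W$, so $|S|\le s/\varrho_0$.

The polar body in $v^\perp$ satisfies the classical bound $|S||S^\circ|\ge c$. (Use $S^\circ\supset(S-S)^\circ$, the Rogers–Shephard inequality and John's theorem.) Hence $|S^\circ|\ge c/s$.

Consider the open set
$$
P=\Big\{p\in\mathbb R^d:\ 0<\langle x,p\rangle<1,\ \ \max_{z\in S}\langle z,p\rangle<(1-\lambda)\langle x,p\rangle\Big\}.
$$
The linear map $p\mapsto(p|v^\perp,\langle x,p\rangle)$ has determinant $\langle x,v\rangle\le R$. Thus
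$$
|P|=\frac{(1-\lambda)^m|S^\circ|}{d\,\langle x,v\rangle}\ge\frac{c\,t^m}s .
$$

Let $p\in P$. Then $\langle z-x,p\rangle<0$ for all $z\in K\cap\partial W$. The same holds for all $z\in K\setminus W$, because the segment $[x,z]$ crosses $K\cap\partial W$. Therefore $K\cap W(x,p/|p|)\subset W$.

Taking $z=\frac r2\,p/|p|\in K\setminus W$ gives $\frac r2|p|<\langle x,p\rangle<1$. So $P\subset\frac2rB$, and the radial projection $U$ of $P$ onto $S^m$ satisfies $|U|\ge d(r/2)^d|P|$. ∎

For $s>0$ and $x\in\partial K$ define
$$
\tau_s(x)=\big|\{t\in[0,1]:\alpha((1-t)x)<s\}\big|.
$$
The function $\alpha$ is upper semicontinuous and quasi-concave. For $0<s\le s_0$, the *surface body* $K[s]=\{\alpha\ge s\}$ is therefore a convex body, and $\frac r2B\subset K[s]\subset K$. In terms of its gauge function,
$$
\tau_s(x)=1-1/\|x\|_{K[s]}. \tag{8}
$$

**Proposition 7.** *For every convex body and all $s>0$,*
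$$
\|\tau_s\|_{L^m(\sigma)}\le Cs^{2/m}.
$$
*If $C_0\ll\sigma$ and $H_m\in L^q(\sigma)$ with $1<q<\infty$, then also $\|\tau_s\|_{L^{mq}(\sigma)}\le Cs^{2/m}$.*

*Proof.* Since $\tau_s\le1$, we may assume $s\le s_0$. Put
$$
N(x)=\{u\in S^m:\mu(W(x,u))\le s\}.
$$
For any real random variable $\xi$ with tail function $F(a)=\mathbb P(\xi\ge a)$, one has $\mathbb P(F(\xi)\le s)\le s$. Applied to $\langle x,u\rangle$ under $\mu$, this gives
$$
\mu\{x:u\in N(x)\}\le s\qquad\text{for every }u\in S^m. \tag{9}
$$

Let $0<t<\tau_s(x)$. By (8), some closed halfspace $W$ contains $(1-t)x$ and has $\mu(W)<s$. The set $U$ from Lemma 6 is contained in $N(x)$. Hence $\tau_s(x)^m\le Cs|N(x)|$. By Fubini's theorem and (9),
$$
\varrho_0\int\tau_s^m\,d\sigma\le Cs\int|N(x)|\,\mu(dx)\le Cs^2 .
$$

For the second assertion, (F1) gives $C_0=H_m\sigma$. By (F2), the function $g=H_m\circ x_K$ is positive and finite almost everywhere on $S^m$, and
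$$
\int_{S^m}g^{q-1}\,du=\int H_m^q\,d\sigma<\infty.
$$
Take $t,W,U$ as above. For $u\in U$ we have $x_K(u)\in K\cap W(x,u)\subset W$. Thus
$$
\int_Ug^{-1}\,du\le\int_{W\cap\{H_m>0\}}H_m^{-1}\,dC_0\le\sigma(W)\le s/\varrho_0 .
$$
Hölder's inequality gives
$$
|U|^q\le\Big(\int_Ug^{-1}du\Big)^{q-1}\int_Ug^{q-1}du\le Cs^{q-1}\int_{N(x)}g^{q-1}du .
$$
Consequently $\tau_s(x)^{mq}\le Cs^{2q-1}\int_{N(x)}g^{q-1}du$. Integrating with respect to $\mu$ and using (9) yields $\int\tau_s^{mq}\,d\sigma\le Cs^{2q}$. ∎

From (5) and the identity $e^{-cn\alpha}=cn\int_0^\infty e^{-cns}\mathbf 1\{\alpha<s\}\,ds$, we get
$$
D_n(x)\le Cn^{1+2/m}\int_0^\infty e^{-cns}\,\tau_s(x)\,ds. \tag{10}
$$
Minkowski's integral inequality and Proposition 7, with $q=d/m$ in the second part, now give the following.

**Corollary 8.** *For every convex body, $(D_n)$ is bounded in $L^m(\sigma)$. Under condition (c), it is bounded in $L^d(\sigma)$.*

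## 4. The local limit

Call $x\in\partial K$ *good* if it is a normal point and a Lebesgue point of $\varrho$ with respect to $\sigma$. Then $\sigma$-almost every point is good.

Let $x$ be good, with outer unit normal $u$ and second fundamental form $Q$ on $u^\perp$. Suppose that $y=x|L\in\partial(K|L)$. Every normal of $K|L$ at $y$ is a normal of $K$ at $x$. So $u\in L$, $L^\perp\subset u^\perp$, and $h_0=\langle x,u\rangle$.

For $\xi\subset u^\perp$ define
$$
Z(\xi)=\inf\Big\{\sum_i\lambda_i\,\tfrac12Q(z_i):\ z_i\in\xi,\ \lambda_i\ge0,\ \sum_i\lambda_i=1,\ \sum_i\lambda_iz_i\in L^\perp\Big\},
$$
where the sums are finite and $\inf\emptyset=\infty$. Let $\eta$ be a Poisson process on $u^\perp$ of constant intensity $\varrho(x)$, and put $Z=Z(\eta)$. Almost surely $\operatorname{conv}\eta=u^\perp$, so $Z<\infty$.

**Lemma 9.**

1. *If $a>0$ is not an atom of the law of $Z$, then $\mathbb EX_n(L,y,a)\to\mathbb P(Z>a)$. For two such triples $(L,y,a)$ coming from distinct good points, the covariance of the corresponding variables $X_n$ tends to $0$.*
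2. *There is a finite constant $b_{j,d}$, depending only on $j$ and $d$, such that*
$$
\int_0^\infty\mathbb EX_n(L,y,a)\,da\longrightarrow\mathbb EZ=b_{j,d}\,\varrho(x)^{-2/m}H_m(x)^{1/m}.
$$

*Proof.* **Step 1: coordinates.** For $z\in u^\perp$ and $h\in\mathbb R$, let $(z,h)$ denote the point $x+z-hx/h_0$. Thus $(1-t)x=(0,th_0)$, and $(z,h_0)$ is an interior point of $K$ for $|z|<r$.

The function $f(z)=\min\{h:(z,h)\in K\}$ is convex, with values in $[0,h_0]$ for $|z|\le r$. Every point of $\partial K$ with $|z|<r$ and $h<h_0$ lies on its graph. The graph point $(z,f(z))$ has depth $f(z)$ below the tangent plane and orthogonal tangential coordinate $z+O(f(z))$. Since $x$ is normal,
$$
f(z)=\tfrac12Q(z)+o(|z|^2).
$$
By convexity, $\nabla f(z)\to0$ as $z\to0$ through points of differentiability. So the Jacobian of the graph parametrization tends to $1$.

Put $\varepsilon=n^{-1/m}$, and let $B_M$ be the closed ball of radius $M$ about $0$ in $u^\perp$. Let $\eta_{n,M}$ be the set of $z\in B_M$ for which $(\varepsilon z,f(\varepsilon z))$ is a sample point. Since $x$ is a Lebesgue point, the intensity function of $\eta_{n,M}$ converges to $\varrho(x)$ in $L^1(B_M)$.

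The number of points of $\eta_{n,M}$ is binomial, and given this number the points are independent and identically distributed. Hence the law of $\eta_{n,M}$ converges in total variation to that of $\eta\cap B_M$. For two distinct good points the relevant parts of $\partial K$ are eventually disjoint. The same argument, with multinomial counts, then gives joint convergence to independent Poisson processes.

**Step 2: degenerate $Q$.** Suppose $Q$ is degenerate and $a>0$. The set $\{Q/2\le a\}$ meets each of the $2^m$ orthants of a principal basis in a set of infinite volume. Almost surely $\eta$ has a point in each of these intersections, and the convex hull of these points contains $0$. So $Z\le a$. It follows that $Z=0$ almost surely.

**Step 3: localization.** Fix $a>0$ that is not an atom of $Z$. Define two classes of finite sets $\xi\subset B_M$:

- $\xi\in\mathcal A_M^+$ if $Z(\xi)\ge a-1/M$;
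- $\xi\in\mathcal A_M^-$ if there is $p\in L\cap u^\perp$ such that $\frac12Q(z)\ge a+\frac1M+\langle p,z\rangle$ for all $z\in\xi\cup\partial B_M$.

Then $\mathcal A_M^-\subset\mathcal A_M^+$. Let $F_n$ be the event that $(1-a\varepsilon^2/h_0)y\notin K_n|L$. We claim that, for fixed $M$ and all large $n$,
$$
\{\eta_{n,M}\in\mathcal A_M^-\}\ \subset\ F_n\ \subset\ \{\eta_{n,M}\in\mathcal A_M^+\}\cup\{0\notin K_n\}. \tag{11}
$$
Take $n$ so large that $\varepsilon M<r$, that $\varepsilon^2(a+\max_{B_M}Q)<h_0$, and that $|\varepsilon^{-2}f(\varepsilon z)-\frac12Q(z)|<1/M$ on $B_M$.

If $\eta_{n,M}\notin\mathcal A_M^+$, then $K_n$ contains a point $(w,h)$ with $w\in L^\perp$ and $h<a\varepsilon^2$. Its projection onto $L$ is $(1-h/h_0)y$. If also $0\in K_n$, then $F_n$ fails by convexity. This proves the second inclusion.

If $\eta_{n,M}\in\mathcal A_M^-$, take the corresponding $p$ and consider the halfspace
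$$
W=\{(z,h):h\le a\varepsilon^2+\varepsilon\langle p,z\rangle\}.
$$
The convex set $K\cap W$ contains $x$ and has no point with $|z|=\varepsilon M$. So all its points satisfy $|z|<\varepsilon M$ and
$$
h\le\varepsilon^2(a+M|p|)\le\varepsilon^2\max_{B_M}Q<h_0.
$$
Hence $\partial K\cap W$ lies on the graph of $f$ over $\varepsilon B_M$. By the choice of $p$, it contains no sample point, so $K_n\cap W=\emptyset$. As $W$ contains $(0,a\varepsilon^2)+L^\perp$, the event $F_n$ occurs. This proves (11).

**Step 4: proof of part 1.** We show that the indicators of both events $\{\eta\cap B_M\in\mathcal A_M^\pm\}$ converge almost surely to $\mathbf 1\{Z>a\}$ as $M\to\infty$.

If $Z<a$, both events fail for large $M$, since $Z(\eta\cap B_M)\downarrow Z$.

If $Z>a$, then $Q$ is positive definite by Step 2. Replacing $L^\perp$ by $v+L^\perp$ in the definition of $Z(\eta)$ gives a finite convex function of $v\in L\cap u^\perp$. A subgradient $p$ of this function at $0$ satisfies $\frac12Q(z)\ge Z+\langle p,z\rangle$ for all $z\in\eta$. Since $Q$ grows quadratically, this $p$ shows that $\eta\cap B_M\in\mathcal A_M^-$ for large $M$.

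By (5), $\mathbb P(0\notin K_n)\to0$. In (11), let first $n\to\infty$ and then $M\to\infty$. This gives $\mathbb P(F_n)\to\mathbb P(Z>a)$. For two distinct good points, intersect the two chains of inclusions and use the joint convergence from Step 1. The probability that both events occur then tends to the product of the two limits. Since $(1-t)^{j-1}\to1$, part 1 follows.

**Step 5: proof of part 2.** Choose $\Lambda\ge h_0/r^2$ such that $f(z)\le\Lambda|z|^2$ for $|z|\le r$. Let $0<t<1$, and let $W$ be a closed halfspace containing $(1-t)x$.

If $0\in W$, then $\mu(W)>s_0$. Otherwise $W=\{h\le b+\langle p,z\rangle\}$ with $b\ge th_0$. Then $W$ contains the graph of $f$ over the set
$$
\{z:\ \Lambda|z|^2\le th_0,\ \langle p,z\rangle\ge0\}.
$$
It follows that $\alpha((1-t)x)\ge c_xt^{m/2}$ for some $c_x>0$. By (5), $\mathbb EX_n(L,y,a)\le2\exp(-c_x'a^{m/2})$ for all $n$ and $a$. Part 1 and dominated convergence show that the integral tends to $\mathbb EZ<\infty$.

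If $Q$ is positive definite, a volume-preserving linear map transforms it into $H_m(x)^{1/m}|z|^2$. A rotation then takes the image of $L^\perp$ to a fixed subspace of dimension $d-j$, and a dilation makes the intensity equal to $1$. This gives the stated form of $\mathbb EZ$. If $Q$ is degenerate, both sides vanish by Step 2. ∎

## 5. Proof of Theorem 1

Put $G_n(L,y)=\int_0^\infty\mathbb EX_n(L,y,a)\,da$. For the unit ball with uniform density, $G_n$ is constant on $\Omega$. Comparing (6) and Lemma 9 with Reitzner's formula (1) for the ball gives
$$
\gamma_jb_{j,d}=c^{(j,d)}.
$$

For arbitrary $K$, apply Fatou's lemma on the set where $x(L,y)$ is good. The image of $\omega$ is $C_{j-1}$, and $C_{j-1}\ge H_{d-j}\sigma$ by (F1). So Lemma 9 gives (2).

Now assume (a), (b) or (c). Then $C_{j-1}=H_{d-j}\sigma$, so $x(L,y)$ is good $\omega$-almost everywhere. Let $q=m$ in cases (a) and (b), and $q=d$ in case (c). In every case $q>1$, and $H_{d-j}\in L^{q'}(\sigma)$ for the finite conjugate exponent $q'=q/(q-1)$. In case (a) this holds because $H_0=1$.

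By Corollary 8, $\|D_n\|_q\le C$. Hölder's and Markov's inequalities give
$$
\int_{\{D_n>\lambda\}}D_n\,dC_{j-1}\le C\,\big\|H_{d-j}\mathbf 1_{\{D_n>\lambda\}}\big\|_{q'},
\qquad \sigma\{D_n>\lambda\}\le C\lambda^{-q}.
$$
Thus the integral tends to $0$ as $\lambda\to\infty$, uniformly in $n$. By (7), the sequence $(G_n)$ is uniformly integrable on $(\Omega,\omega)$. Lemma 9 and Vitali's convergence theorem yield
$$
\int_\Omega G_n\,d\omega\longrightarrow\int_\Omega\mathbb EZ\,d\omega=b_{j,d}I_j<\infty. \tag{12}
$$
Together with (6), this proves (1).

For convergence in $L^1$, split the double integral in (6) at $a=A$. The mean of the part with $a\le A$ tends to $\int_\Omega\mathbb E\min(Z,A)\,d\omega$. Its variance tends to $0$ by Lemma 9 and bounded convergence. Here we use that $C_{j-1}$ has no atoms, so almost every pair in $\Omega^2$ comes from distinct good points.

The part with $a>A$ is nonnegative. By (12), its mean tends to $\int_\Omega\mathbb E(Z-A)_+\,d\omega$, which tends to $0$ as $A\to\infty$. This proves convergence in $L^1$. ∎

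## 6. Proof of Theorem 2

Suppose $C_0\ll\sigma$. If $H_m\in L^{d/m}$, apply Theorem 1(c). Otherwise $I_1=\infty$, because $\varrho$ is bounded, and (2) applies.

Now suppose that $\sigma(N)=0<C_0(N)$ for a Borel set $N\subset\partial K$. By Aleksandrov's theorem, the support function $h_K$ has a second-order expansion at almost every $u\in S^m$. At such $u$, any selection $x_K$ of support points is differentiable, with derivative $A_u=D^2h_K(u)|_{u^\perp}$ (see [12, notes to Section 1.5]).

Up to a null set, the sphere is therefore a countable union of measurable sets on which $x_K$ is Lipschitz [4, 3.1.8]. The area formula gives
$$
\int_{x_K^{-1}(N)}\det A_u\,du=0.
$$
By (F2), $\det A_u=0$ on a set of directions of positive measure.

Fix such a direction $u$, and translate so that $x_K(u)=0$. Let $e_1,\dots,e_m$ be an orthonormal eigenbasis of $A_u$, with eigenvalues $r_i$ and $r_1=0$. If $z\in K$ and $\langle z,u\rangle\ge-t$, then for $\lambda>0$
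$$
\pm\lambda\langle z,e_i\rangle\le t+h_K(u\pm\lambda e_i)=t+\tfrac12r_i\lambda^2+o(\lambda^2).
$$
Taking $\lambda=M\sqrt t$ with $M$ fixed, we obtain as $t\to0$
$$
|\langle z,e_i\rangle|\le\big(M^{-1}+\tfrac12r_iM+o(1)\big)\sqrt t .
$$
Since $M$ is arbitrary, the cap of depth $t$ lies in a box whose sides are all $O(\sqrt t)$ and whose sides in directions $u$ and $e_1$ are $o(\sqrt t)$. By (4) and the boundedness of $\varrho$, the cap has $\mu$-measure $o(t^{m/2})$.

Hence, for every $a>0$, the cap of depth $an^{-2/m}$ contains no sample point with probability tending to $1$. So
$$
n^{2/m}\,\mathbb E\big(h_K(u)-h_{K_n}(u)\big)\to\infty .
$$
Fatou's lemma and the formula $V_1(K)=\kappa_m^{-1}\int_{S^m}h_K\,du$ finish the proof. ∎

## 7. Proof of Theorem 3

Let $\gamma$ be the $\ell$-periodic counterclockwise arclength parametrization of $\partial K$. Write $\gamma'=(\cos\phi,\sin\phi)$, with $\phi$ nondecreasing and $\phi(s+\ell)=\phi(s)+2\pi$. We identify $\partial K$ with $\mathbb R/\ell\mathbb Z$, so that $C_0=d\phi$.

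The area between the arc $\gamma[a,b]$ and its chord is
$$
\frac12\int_a^b\det\big(\gamma(t)-\gamma(a),\gamma'(t)\big)\,dt=\frac12\iint_{a<s<t<b}\sin\big(\phi(t)-\phi(s)\big)\,ds\,dt .
$$
Put $\delta_h(s)=\phi(s+h)-\phi(s)$. Summing over the arcs between consecutive sample points and taking expectations gives
$$
\Delta_2(n)=\frac12\int_0^\ell\!\!\int_0^\ell\sin\delta_h(s)\,\big(1-\mu(\gamma[s,s+h])\big)^n\,ds\,dh. \tag{13}
$$

Let $\nu$ be the measure obtained from $C_0$ by replacing each atom $\theta_x$ with $\sin\theta_x$. We claim that $h^{-1}\sin\delta_h(s)\,ds\to\nu$ weakly as $h\to0$.

By Fubini's theorem, $h^{-1}\delta_h(s)\,ds$ has mass $2\pi$ and converges weakly to $C_0$. It remains to find the limit of $h^{-1}(\delta_h-\sin\delta_h)\,ds$. Fix $\varepsilon>0$, and let $F$ be the finite set of atoms of mass at least $\varepsilon$.

- For $x\in F$, we have $\delta_h\to\theta_x$ uniformly on $(x-h,x)$. In the limit, this interval contributes an atom of mass $\theta_x-\sin\theta_x$ at $x$.
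- For small $h$, compactness gives $\delta_h(s)<2\varepsilon$ whenever $[s,s+h]$ misses $F$. Since $0\le\delta-\sin\delta\le\delta^3/6$, these $s$ contribute total mass $O(\varepsilon^2)$.

Letting $\varepsilon\to0$ proves the claim.

Now substitute $h=a/n$ in (13):
$$
n^2\Delta_2(n)=\frac12\int_0^{n\ell}a\left[\int_0^\ell\frac{\sin\delta_h(s)}h\big(1-\mu(\gamma[s,s+h])\big)^n ds\right]da .
$$
For fixed $a$, the $n$th power converges uniformly to $e^{-a\varrho}$, by continuity of $\varrho$. So the bracket tends to $\int e^{-a\varrho}\,d\nu$. Its absolute value is at most $2\pi e^{-a\varrho_0}$. By dominated convergence, the limit is $\frac12\int\varrho^{-2}\,d\nu$, as asserted.

Since $\theta_x<\pi$, the measure $\nu-H_1\sigma$ is nonnegative and vanishes exactly when $C_0\ll\sigma$. This gives the last statement. ∎

## 8. Proof of Theorem 4

Put $\beta=2d-j-1$. By (F3) and (4) applied in $L$,
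$$
C_{j-1}(x+\varepsilon B)\le C\varepsilon^{j-1}. \tag{14}
$$
Let $s\le s_0$. The gauge of $K[s]$ is $(2/r)$-Lipschitz and is at least $1$ on $\partial K$. By (8), $\tau_s$ is $(2/r)$-Lipschitz on $\partial K$.

For $0<\lambda<1$, take a maximal $(r\lambda/2)$-separated subset of $\{\tau_s>\lambda\}$, and let $N$ be its cardinality. The open balls of radius $r\lambda/4$ about its points are disjoint, and $\tau_s>\lambda/2$ on their intersections with $\partial K$. By (3) and Proposition 7, $N\lambda^{2m}\le Cs^2$. The balls of radius $r\lambda/2$ cover $\{\tau_s>\lambda\}$, so (14) gives
$$
C_{j-1}\{\tau_s>\lambda\}\le C\min(1,s^2\lambda^{-\beta}).
$$
If $\beta>1$, integration in $\lambda$ gives
$$
\int\tau_s\,dC_{j-1}\le Cs^{2/\beta}.
$$
If $\beta=1$, then $j=d=2$ and this bound is Proposition 7. For $s>s_0$ it is trivial. Now (6), (7) and (10) give $\Delta_j(n)\le Cn^{-2/\beta}$.

For sharpness, take the uniform density on the boundary of
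$$
K=\{(z',z'')\in\mathbb R^j\times\mathbb R^{d-j}:|z'|+|z''|\le1\}.
$$
For $L$ in a neighbourhood of $\mathbb R^j\times\{0\}$, every unit vector $u=(u',u'')\in L$ satisfies $|u''|\le|u'|/2$. Then $h_K(u)=|u'|$. Put $v=u'/|u'|$. A point of the cap $\{z\in K:\langle z,u\rangle\ge(1-t)h_K(u)\}$ satisfies
$$
1-t\le\langle z',v\rangle+|z''|/2\le1-|z''|/2 .
$$
Hence $|z''|\le2t$ and $\langle z',v\rangle\ge1-2t$. The cap therefore lies in a box with $d-j+1$ sides of length $O(t)$ and $j-1$ sides of length $O(\sqrt t)$. By (4), its $\mu$-measure is $O(t^{\beta/2})$.

Take $u$ to be the normal of $K|L$ at $y$. If the cap contains no sample point, then $(1-t)y\notin K_n|L$. This has probability at least $1/2$ for $t\le cn^{-2/\beta}$. By (6), $\Delta_j(n)\ge cn^{-2/\beta}$. ∎

## 9. Proof of Theorem 5

We first construct a body with $H_{d-j}\in L^p$ and $I_j=\infty$. We then attach many tiny cones. They make $I_j$ finite while barely changing $\Delta_j(n)$ along a subsequence. The density is uniform throughout, and $\asymp$ means comparability up to constant factors.

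Put $k=d-j$ and $l=j-1$. Then $k+l=m$ and $1\le k\le m-1$. Since $1/(p-1)>m-1$, we can choose $a$ with
$$
l(m-1)<ak<\frac l{p-1}.
$$
In particular $a>1$. Choose $\theta\in(0,1)$ so close to $1$ that
$$
0<ak(\theta p-1)<l,\qquad ak\Big(\frac{\theta d}m-1\Big)>l\Big(1-\frac\theta m\Big). \tag{15}
$$

**Step 1: a body with $I_j=\infty$.** For $x=(x',x'')\in\mathbb R^k\times\mathbb R^l$, define the convex functions
$$
w(x)=\big(|x'|^2+|x|^{2a}\big)^{1/2},\qquad f(x)=|x|^{2-\theta}+w(x)^{2-\theta}.
$$
The function $f$ is $C^1$, and smooth away from $0$. Let $P$ be the orthogonal projection onto $\mathbb R^k$. Since $w$ is convex, we have, as quadratic forms,
$$
D^2(w^{2-\theta})=(2-\theta)w^{-\theta}\big(wD^2w+(1-\theta)\nabla w\otimes\nabla w\big)\asymp w^{-\theta}D^2(w^2)\asymp w^{-\theta}\big(P+|x|^{2a-2}\mathrm{Id}\big).
$$
For $0<|x|\le1$ we have $|x|^a\le w\le\sqrt2\,|x|$, and so $w^{-\theta}|x|^{2a-2}\le|x|^{-\theta}$. Thus
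$$
D^2f\asymp w^{-\theta}P+|x|^{-\theta}\mathrm{Id}.
$$
The gradient is bounded there, so the curvatures of the graph of $f$ satisfy
$$
H_k\asymp w^{-k\theta},\qquad H_m\asymp w^{-k\theta}|x|^{-l\theta}.
$$

Let $A_i=\{\delta_i<|x|<2\delta_i\}$, where $\delta_i=2^{-i}$ and $i\ge1$. On $A_i$ we have $w\asymp|x'|+\delta_i^a$. For fixed $b>1$, integrating first in $x'$ gives
$$
\int_{A_i}w^{-kb}\,dx\asymp\delta_i^{\,l-ak(b-1)} .
$$
Summing over $i$ and using (15), we get
$$
\int_{|x|<1}w^{-k\theta p}\,dx<\infty,\qquad\int_{|x|<1}H_m^{1/m}H_k\,dx=\infty. \tag{16}
$$

To close up the graph, let $\psi(s)=\max(0,1+s)^3$. For a convex function $g$ that equals $f$ outside the unit ball, define the convex body
$$
K(g)=\{(x,t)\in\mathbb R^m\times\mathbb R:\ \psi(g(x)-t)+\psi(t-5)\le1\}.
$$
Over the unit ball, where $g<3$, this body is $\{g(x)\le t\le5\}$. Apart from the graph of $g$ over that ball, its boundary does not depend on $g$. The boundary of $K(f)$ is $C^2$ except at the origin. By (16), $K(f)$ has $I_j=\infty$.

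**Step 2: attaching one cone.** Fix $x_0\in A_i$ and a small $t>0$. Put
$$
D=\{x:\ f(x_0)-f(x)+\langle\nabla f(x),x-x_0\rangle\le t\}.
$$
The function defining $D$ is nondecreasing along rays from $x_0$. In a punctured neighbourhood of $x_0$, it has positive radial derivative and is comparable to $|x-x_0|^2$. So for small $t$, the set $D\subset A_i$ is compact and star-shaped about $x_0$, with smooth radial function. It lies between two balls centred at $x_0$ whose radii are comparable to $\sqrt t$, with constants depending only on $i$. We take $t$ so small that $w$ varies by at most a factor $2$ on $D$.

Define
$$
g\big(x_0+\lambda(x-x_0)\big)=(1-\lambda)\big(f(x_0)-t\big)+\lambda f(x)\qquad(x\in\partial D,\ \lambda\ge0).
$$
Each generator of this graph is tangent to the graph of $f$. Thus the epigraph of $g$ is the convex cone spanned by the epigraph of $f$ from the apex $(x_0,f(x_0)-t)$. The function $g$ is smooth away from $x_0$, and $g\le f$ with equality on $\partial D$. Hence $\nabla g=\nabla f$ and $D^2g\le D^2f$ on $\partial D$. By homogeneity,
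$$
\det D^2g=0,\qquad 0\le D^2g\big(x_0+\lambda(x-x_0)\big)\le\lambda^{-1}D^2f(x)\quad(x\in\partial D,\ \lambda>0).
$$

Replace $f$ by $g$ on $D$. The new function is convex, differs from $f$ by at most $t$, and is locally $C^{1,1}$ away from $0$ and $x_0$. Its gradient on the unit ball has the same bound as that of $f$.

On the attached cone, $H_m=0$ and $H_k\le C\lambda^{-k}w(x_0)^{-k\theta}$. Since $kp<m$,
$$
\int_{\text{cone}}H_k^p\,d\sigma\le Cw(x_0)^{-k\theta p}\,|D|\int_0^1\lambda^{m-1-kp}\,d\lambda\le C\int_Dw^{-k\theta p}\,dx, \tag{17}
$$
where $C$ does not depend on $i$, $x_0$ or $t$.

**Step 3: iteration.** For fixed $n$ and uniform density, $\Delta_j(n)$ depends continuously on the body. This follows from the weak continuity of $\sigma$ in (F2) and the continuity of $V_j$.

Put $f_0=f$, $n_0=0$ and $\varepsilon_0=1$. Suppose that $f_{i-1}$ has been constructed and differs from $f$ only in $A_1,\dots,A_{i-1}$. Then $K(f_{i-1})$ still has $I_j=\infty$. By (2), there is $n_i>n_{i-1}$ such that this body satisfies
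$$
n_i^{2/m}\Delta_j(n_i)>i. \tag{18}
$$
Choose $0<\varepsilon_i<\varepsilon_{i-1}/2$ such that (18) holds for every $K(g)$ with $\|g-f_{i-1}\|_\infty\le\varepsilon_i$.

The sets $D\subset A_i$ from Step 2 with $t\le\varepsilon_i$ form a regular Vitali cover of $A_i$. Choose finitely many disjoint ones such that the integral of $H_m^{1/m}H_k\,d\sigma$ over the graph above the uncovered part of $A_i$ is at most $2^{-i}$. Attach the corresponding cones to obtain $f_i$. It is convex, because convexity is a local property.

The modifications have disjoint supports. So $f_i$ converges uniformly to a convex function $f_\infty$ with $\|f_\infty-f_{i-1}\|_\infty\le\varepsilon_i$ for every $i$. Let $K=K(f_\infty)$.

This body satisfies (18) for all $i$, so the upper limit in the theorem is infinite. Since $H_m=0$ on the cones and $\sum_i2^{-i}<\infty$, we have $I_j<\infty$. By (16) and (17), $H_k\in L^p(\sigma)$.

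Finally, $\partial K$ is locally $C^{1,1}$ outside the closed countable set consisting of the origin and the apexes. Outside this set the normal map is locally Lipschitz. The local parallel set of a $\sigma$-null set there has volume zero, so the curvature measures are absolutely continuous there. The countable set itself is $C_{j-1}$-null by (14), because $j\ge2$. Hence $C_{j-1}\ll\sigma$. ∎

## References

1. I. Bárány and D. G. Larman, Convex bodies, economic cap coverings, random polytopes, *Mathematika* 35 (1988), 274–291.
2. K. J. Böröczky, F. Fodor and D. Hug, Intrinsic volumes of random polytopes with vertices on the boundary of a convex body, *Trans. Amer. Math. Soc.* 365 (2013), 785–809.
3. P. Calka, T. Schreiber and J. E. Yukich, Brownian limits, local limits and variance asymptotics for convex hulls in the ball, *Ann. Probab.* 41 (2013), 50–108.
4. H. Federer, *Geometric Measure Theory*, Springer, 1969.
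5. C. E. Gutiérrez, *The Monge–Ampère Equation*, Birkhäuser, 2001.
6. S. Hayakawa, T. Lyons and H. Oberhauser, Estimating the probability that a given vector is in the convex hull of a random sample, *Probab. Theory Related Fields* 185 (2023); arXiv:2101.04250.
7. D. Hug, Absolute continuity for curvature measures of convex sets I, *Math. Nachr.* 195 (1998), 139–158.
8. J. Prochno, C. Schütt and E. M. Werner, Best and random approximation of a convex body by a polytope, arXiv:2111.07306.
9. M. Reitzner, Random points on the boundary of smooth convex bodies, *Trans. Amer. Math. Soc.* 354 (2002), 2243–2278.
10. M. Reitzner, Random polytopes and the Efron–Stein jackknife inequality, *Ann. Probab.* 31 (2003), 2136–2166.
11. M. Reitzner, C. Schütt and E. M. Werner, The convex hull of random points on the boundary of a simple polytope, *Discrete Comput. Geom.* 69 (2023); arXiv:1911.05917.
12. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
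13. R. Schneider and W. Weil, *Stochastic and Integral Geometry*, Springer, 2008.
14. C. Schütt, Random polytopes and affine surface area, *Math. Nachr.* 170 (1994), 227–249.
15. C. Schütt and E. Werner, Polytopes with vertices chosen randomly from the boundary of a convex body, *Lecture Notes in Math.* 1807, Springer, 2003, 241–422.
16. N. Turchi and F. Wespi, Limit theorems for random polytopes with vertices on convex surfaces, *Adv. Appl. Probab.* 50 (2018), 1227–1245.
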